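\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pl}{\mathbb{C}P^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title[Dessins with a given passport]{Enumeration of Grothendieck's dessins\\ with a given passport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected covers of the projective line ramified over $0,1,\infty$ are counted asymptotically when all three ramification profiles are prescribed. Fix integers $p_1,p_2,p_3$ with $1/p_1+1/p_2+1/p_3<1$. The result applies to every passport of large degree $d$ whose $i$-th profile has at most $cd/\log d$ parts smaller than $p_i$, and in particular to almost all passports. The logarithm of the number of covers is given by an explicit main term and a series $\sum P_n/d^n$, where the $P_n$ are universal polynomials in the multiplicities of the parts. A suitable truncation of the series has an exponentially small error. It follows that nearly all dessins with such a passport have alternating or symmetric monodromy, and that their number can be approximated in polynomial time.
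\end{abstract}

\maketitle

\section{Introduction and preliminaries}

According to Belyi \cite{B}, the complex curves definable over $\Qb$ are those that cover $\pl$ with no branch points other than $0,1,\infty$. Grothendieck \cite{G} suggested studying the Galois action on these covers through the graphs lying over the segment $[0,1]$, his {\em dessins d'enfants}. In terms of monodromy, a dessin of degree $d$ is a triple $\sigma_1,\sigma_2,\sigma_3\in S_d$ with $\sigma_1\sigma_2\sigma_3=1$ that generates a transitive group, taken up to simultaneous conjugation \cite{LZ}. The cycle types of the $\sigma_i$ are the ramification profiles. The Galois action preserves them, so the number of dessins with given profiles is the basic upper bound for the degree of a field of moduli.

\begin{defn}
A {\em passport} of degree $d$ is a triple $\pi=(\alpha^1,\alpha^2,\alpha^3)$ of partitions of $d$ such that $d-\ell(\pi)$ is even, where $\ell(\pi)$ is the total number of parts. Its genus $g$ is defined by $2g-2=d-\ell(\pi)$.
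\end{defn}

Let $a_{ij}$ be the number of parts of $\alpha^i$ equal to $j$, and put
\begin{align}
z_\pi=z_{\alpha^1}z_{\alpha^2}z_{\alpha^3}=\prod_{i,j}j^{a_{ij}}a_{ij}!\;,\qquad
\N(\pi)=\sum_{D}\frac1{|{\rm Aut}(D)|}\;,
\end{align}
the sum being over the dessins with passport $\pi$. The numbers $\N(\pi)$ are the subject of this paper.

For a partition $\lambda$, let $\chi^\lambda$ be the irreducible character, $f^\lambda$ its degree, and $H_\lambda=|\lambda|!/f^\lambda$ the product of the hook lengths. We use three sequences of variables $x_i=(x_{i1},x_{i2},\dots)$, which play the role of power sums in the Schur functions $s_\lambda(x_i)$. Write $x^\pi=\prod x_{ij}^{a_{ij}}$ and $Y_\lambda(x)=s_\lambda(x_1)s_\lambda(x_2)s_\lambda(x_3)$.

\begin{lemma}{\rm (Frobenius, see \cite[Appendix]{LZ})}
One has
\begin{align}\label{frob}
\sum_\pi\N(\pi)\,x^\pi=\log Z\;,\qquad Z=\sum_\lambda H_\lambda Y_\lambda(x)\;.
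\end{align}
\end{lemma}

Formula (\ref{frob}) involves so much cancellation that it does not even show when $\N(\pi)>0$. That question is the Hurwitz existence problem; see \cite{SWZ} for its recent solution in prime degree. The problem becomes integrable if two of the profiles are replaced by their numbers of parts. Zograf \cite{Z} showed that the generating function then obeys an evolution equation and the KP hierarchy (see also \cite{GJ,KZ}), and two profiles can be handled by the Toda hierarchy \cite{GH}. For one profile and genus proportional to the degree, asymptotics up to a factor $e^{o(d)}$ were found in \cite{BL}.

No such integrable structure is known for three profiles. There are exact formulas when one of the profiles has a single part \cite{Bo,GS}. Asymptotic formulas come from character estimates, which began with the classes arising from Fuchsian groups \cite{LiS,MS}. The bounds of Larsen and Shalev \cite{LaS} give $\N(\pi)\sim2\,d!/z_\pi$ when the two linear characters dominate in $Z$. This happens, for example, if each profile has at most $d^{1/3-\epsilon}$ parts. A typical partition of $d$, however, has about $\sqrt d$ parts equal to $1$, and then intransitive triples far outnumber transitive ones. The probabilistic results of \cite{Ga,CP,BCP} describe the third profile when two are given, and \cite{EG} studies the probability of transitivity, but they do not count dessins with an individual passport.

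We prove an expansion
\begin{align*}
\N(\pi)\sim\frac{2\,d!}{z_\pi}\,\exp\Big(\frac{P_1}{d}+\frac{P_2}{d^2}+\cdots\Big)
\end{align*}
with universal polynomials $P_n$ in the $a_{ij}$ and an explicit remainder (Theorem~\ref{main}). It holds for every passport with at most $cd/\log d$ parts. It also holds for passports with linearly many parts, provided that at most $cd/\log d$ of them are short. Triangulations with prescribed vertex degrees, few of which are below $7$, are an example.

Several ingredients are borrowed. Extracting a giant component from the logarithm of a divergent series goes back to Bender \cite{Be}. Expansions over diagrams with a long first row were used in \cite{MS,MP}; they resemble the one-instanton computations for matrix models \cite{MSW}. Truncating the Taylor series of a logarithm is the idea behind Barvinok's method \cite{Ba}. The main new step is a bound for $P_n$ that is uniform in $n$ and in the passport (Lemma~\ref{coef}).

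\section{Counting problem}

Fix positive integers $p_1,p_2,p_3$ such that
\begin{align*}
\eta=1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}>0\;.
\end{align*}
A part of $\alpha^i$ is {\em short} if it is smaller than $p_i$, and {\em long} otherwise. Let $m=m(\pi)$ be the total number of short parts. Unless called absolute, constants depend on $p_1,p_2,p_3$, and on nothing else.

We first define the polynomials $P_n$. Let $\ct(\square)$ be the content of a cell, that is, its column number minus its row number. Put
\begin{align}
w_\mu(y)=\prod_{\square\in\mu}\Big(1+\frac{y}{1-y\ct(\square)}\Big)\;,\qquad
Z(q,y;x)=\sum_\mu q^{|\mu|}w_\mu(y)H_\mu Y_\mu(x)\;,
\end{align}
and define polynomials $E_k$ in $x$ by
\begin{align}\label{E}
\sum_{k\geq0}q^kE_k(y;x)=\frac{Z(q,y;x-1)}{Z(q,0;x)}\;.
\end{align}
Here $x-1$ means that $1$ is subtracted from every $x_{ij}$. Let $\langle\cdot\rangle$ be the linear functional with
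\begin{align}
\Big\langle\prod x_{ij}^{n_{ij}}\Big\rangle=\prod j^{n_{ij}}\,a_{ij}(a_{ij}-1)\cdots(a_{ij}-n_{ij}+1)\;.
\end{align}
Then the $P_n$ are given by the identity of formal series
\begin{align}\label{Phi}
\exp\sum_{n\geq1}P_nt^n=\Phi(t):=\sum_{k\geq0}\frac{t^k}{\prod_{0\le h<k}(1-ht)}\,\Big\langle E_k\Big(\frac t{1-kt};x\Big)\Big\rangle\;.
\end{align}
Thus $P_n$ is a polynomial with rational coefficients in the $a_{ij}$ with $j\leq n$, and it does not depend on $p_1,p_2,p_3$.

\begin{thm}\label{main}
The polynomial $P_n$ has degree at most $n+1$. There are positive constants $c,C,d_0$, with $4cC\le1$, such that the following holds. Let $\pi$ be a passport of degree $d\geq d_0$ with $m\leq cd/\log d$, and let $1\leq N\leq cd$. Then
\begin{align}\label{formula}
\N(\pi)=\frac{2\,d!}{z_\pi}\,\exp\Big(\sum_{n=1}^{N-1}\frac{P_n}{d^n}+\varepsilon\Big)\;,
\end{align}
where
\begin{align}\label{err1}
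|\varepsilon|\leq(m+N)\Big(C\,\frac{m+N}{d}\Big)^{\eta N}+e^{-cd}\;.
\end{align}
If moreover $\ell=\ell(\pi)\leq cd/\log d$, then also
\begin{align}\label{err2}
|\varepsilon|\leq(\ell+N)\Big(C\,\frac{\ell+N}{d}\Big)^{N}+e^{-cd}\;.
\end{align}
\end{thm}

In particular, $\varepsilon\to0$ uniformly for $N=\lceil\log d\rceil$, and $\varepsilon$ is exponentially small for $N=\lfloor cd\rfloor$.

The proof uses four lemmas. The first two compare $\N(\pi)$ with a partial sum of (\ref{Phi}), and the other two bound the coefficients $P_n$.

We need the following result of Larsen and Shalev \cite[Theorem 1.2]{LaS}. For every $p\geq1$ and $\epsilon>0$ there is $C(p,\epsilon)$ such that $|\chi^\lambda(\alpha)|\leq C(p,\epsilon)(f^\lambda)^{1/p+\epsilon}$ whenever $\alpha$ has no parts smaller than $p$. If $\alpha$ does have such parts, we remove them by the Murnaghan--Nakayama rule. A diagram with at most $d$ cells has at most $d$ rim hooks of a given length, and removing one does not increase $f^\lambda$. Hence, if $|\lambda|\leq d$, $p\leq\max p_i$, and $\alpha$ has $m'$ parts smaller than $p$, then
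\begin{align}\label{char}
|\chi^\lambda(\alpha)|\leq C\,d^{m'}(f^\lambda)^{1/p+\eta/6}\;.
\end{align}

For nonempty partitions $\lambda^1,\dots,\lambda^r$ of sizes $k_1,\dots,k_r$ with sum $d$, put
\begin{align*}
T(\lambda^1,\dots,\lambda^r)=\frac{z_\pi}{d!}\,[x^\pi]\prod_{h=1}^rH_{\lambda^h}Y_{\lambda^h}(x)\;,
\end{align*}
where $[x^\pi]$ extracts the coefficient of $x^\pi$.

\begin{lemma}\label{prod}
There is a constant $C_0$ such that
\begin{align*}
|T(\lambda^1,\dots,\lambda^r)|\leq d^{2m}\prod_{h=1}^rC_0\sqrt{k_h}\,\Big(\frac{k_h}d\Big)^{\eta k_h}(f^{\lambda^h})^{-\eta/2}\;.
\end{align*}
\end{lemma}

\begin{proof}
Regard the parts of $\pi$ as distinguishable. Then $z_\pi[x^\pi]\prod_hY_{\lambda^h}$ is the sum of the products $\prod_{i,h}\chi^{\lambda^h}(\alpha^{i,h})$ over all ways to distribute the parts of each $\alpha^i$ into partitions $\alpha^{i,1},\dots,\alpha^{i,r}$ of $k_1,\dots,k_r$. By (\ref{char}), each product has absolute value at most $d^m\prod_hC^3(f^{\lambda^h})^{1-\eta/2}$.

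There are at most $r^m\leq d^m$ ways to distribute the short parts. To count the distributions of the long parts of $\alpha^i$, give the weight $(k_h/d)^{j/p_i}$ to a part $j$ sent to $h$. Since $j\geq p_i$, these weights sum over $h$ to at most $1$. So all distributions together have weight at most $1$, whereas each admissible one has weight at least $\prod_h(k_h/d)^{k_h/p_i}$. Altogether there are at most $d^m\prod_h(d/k_h)^{(1-\eta)k_h}$ distributions. It remains to use $H_\lambda f^\lambda=|\lambda|!$ and
$\prod_hk_h!/d!\leq\prod_he\sqrt{k_h}\,(k_h/d)^{k_h}$.
\end{proof}

\begin{lemma}\label{row}
Fix $0<\delta\leq1/12$ with $8(2\delta)^{\eta/2}\leq1/2$. Put $K=\lfloor\delta d\rfloor$, and let $R(t)$ be the sum of the terms with $k\leq K$ in {\rm(\ref{Phi})}. There is $c_1>0$, depending also on $\delta$, such that for all large $d$ and all passports of degree $d$:
\begin{enumerate}
\item[(i)] $\displaystyle\Big|\frac{z_\pi\N(\pi)}{2\,d!}-R(1/d)\Big|\leq d^{2m}e^{-c_1d}$;
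\item[(ii)] the rational function $R$ has no poles in the disc $|t|\leq2/d$, and $|R(t)|\leq d^{2m+1}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the diagrams with more than $d$ cells and write $Z=Z_0+Z_++Z_-$. Here $Z_+$ collects the diagrams whose first row has length at least $d-K$, and $Z_-$ collects their transposes. No diagram belongs to both. We have $2(d-K)>d$, and $Z_0$ agrees with $Z$ in degrees up to $K$. Therefore, in degrees up to $d$,
\begin{align*}
\log Z=\log Z_0+(Z_++Z_-)/Z\;.
\end{align*}
The substitution $x_{ij}\mapsto(-1)^{j-1}x_{ij}$ preserves $Z$ and exchanges $Z_+$ with $Z_-$. It fixes $x^\pi$ because $d-\ell(\pi)$ is even. Consequently
\begin{align}\label{split}
\N(\pi)=2\,[x^\pi]\,\frac{Z_+}Z+[x^\pi]\log Z_0\;.
\end{align}

We begin with the first term. Expanding $1/Z$ in powers of $Z-1$ gives
\begin{align}\label{sumT}
\frac{z_\pi}{d!}\,[x^\pi]\,\frac{Z_+}Z=\sum(-1)^r\,T\big((L,\mu),\lambda^1,\dots,\lambda^r\big)\;,
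\end{align}
where $r\geq0$, $L=d-k$, and $k=|\mu|+\sum_h|\lambda^h|\leq K$. The hooks in the first row of $(L,\mu)$ give
\begin{align*}
H_{(L,\mu)}=L!\,H_\mu\prod_{\square\in\mu}\frac{L+1-\ct(\square)}{L-\ct(\square)}=L!\,H_\mu\,w_\mu(1/L)\;.
\end{align*}
The first row of a Schur function is created by the vertex operator of KP theory \cite[I.5, Example 29]{M}:
\begin{align*}
\sum_{L'\in\mathbb Z}s_{(L',\mu)}(x_i)=\exp\Big(\sum_j\frac{x_{ij}}j\Big)\,s_\mu(x_i-1)\;.
\end{align*}
Here $s_{(L',\mu)}$ is the Jacobi--Trudi determinant, which is homogeneous of degree $L'+|\mu|$. By homogeneity we may replace $s_{(L,\mu)}(x_i)$ in (\ref{sumT}) by this whole sum. For any polynomial $\varphi$ one has $z_\pi[x^\pi]\,\varphi(x)\exp(\sum x_{ij}/j)=\langle\varphi\rangle$. Thus
\begin{align*}
T\big((L,\mu),\lambda^1,\dots,\lambda^r\big)=U_{k,\mu}(1/d)\,\Big\langle H_\mu Y_\mu(x-1)\prod_hH_{\lambda^h}Y_{\lambda^h}(x)\Big\rangle\;,
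\end{align*}
where
\begin{align*}
U_{k,\mu}(t)=\frac{t^k}{\prod_{0\le h<k}(1-ht)}\;w_\mu\Big(\frac t{1-kt}\Big)\;.
\end{align*}
Comparing with (\ref{E}) and (\ref{Phi}), we get
\begin{align}\label{Rt}
R(t)=\sum(-1)^r\,\frac{U_{k,\mu}(t)}{U_{k,\mu}(1/d)}\;T\big((L,\mu),\lambda^1,\dots,\lambda^r\big)\;.
\end{align}
In particular, (\ref{sumT}) equals $R(1/d)$.

Next put
\begin{align*}
\omega(k)=C_0\sqrt k\,(k/d)^{\eta k}\sum_\lambda(f^\lambda)^{-\eta/2}\;,
\end{align*}
where the sum is over the partitions of $k$ that occur in $Z_0$. There are fewer than $e^{3\sqrt k}$ of them, so
\begin{align}\label{om}
\omega(k)\leq C_0e^{4\sqrt k}(k/d)^{\eta k}\;.
\end{align}
We shall also use the inequality
\begin{align}\label{binom}
f^{(L,\mu)}\geq\binom L{|\mu|}\qquad(|\mu|\leq L)\;.
\end{align}
To see it, place $1,\dots,|\mu|$ at the start of the first row. Any $|\mu|$ of the remaining $L$ numbers can then be placed in $\mu$.

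(i) Suppose that $k>(1-\delta/2)d$ and that $\lambda\vdash k$ occurs in $Z_0$. We claim that $f^\lambda\geq e^{c_2d}$ for some $c_2>0$. We may assume that the first row, of length $L$, is at least as long as the first column. If $L\leq k/6$, all hooks are shorter than $k/3$, and $f^\lambda\geq(3/e)^k$. Otherwise $L>d/12$. Since $L\leq(1-\delta)d$, the diagram $\lambda$ contains some $(L,\mu)$ with $|\mu|=\lfloor\delta d/2\rfloor\leq L/2$. Then $f^\lambda\geq2^{|\mu|}$ by (\ref{binom}), and the claim follows.

Choose $c_1>0$ with $c_1<\eta c_2/2$ and $e^{c_1}(1-\delta/2)^\eta<1$. Then $\sum_{k\leq d}\omega(k)e^{c_1k}$ tends to $0$ as $d\to\infty$. For $k>(1-\delta/2)d$ this follows from the claim, and for the other $k$ from (\ref{om}) by dominated convergence. Expanding the logarithm and applying Lemma~\ref{prod}, we obtain for large $d$
\begin{align*}
\frac{z_\pi}{d!}\,\big|[x^\pi]\log Z_0\big|\leq d^{2m}\sum_{r\geq1}\ \sum_{k_1+\dots+k_r=d}\ \prod_h\omega(k_h)\leq d^{2m}e^{-c_1d}\;.
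\end{align*}
Together with (\ref{split}), this proves (i).

(ii) The factors of $w_\mu(t/(1-kt))$ are $1+t/(1-(k+\ct(\square))t)$, and $0<k+\ct(\square)<2K$. So $U_{k,\mu}$ has no poles for $|t|\leq2/d$, and $|U_{k,\mu}(t)|\leq8^kU_{k,\mu}(1/d)$ there. By (\ref{binom}), $f^{(L,\mu)}\geq(2\delta)^{-|\mu|}$, whence $8^{|\mu|}(f^{(L,\mu)})^{-\eta/2}\leq2^{-|\mu|}$. Now (\ref{Rt}) and Lemma~\ref{prod} give
\begin{align*}
|R(t)|\leq d^{2m}\,C_0\sqrt d\;\sum_\mu2^{-|\mu|}\sum_{r\geq0}\Big(\sum_{k=1}^K8^k\omega(k)\Big)^r\;.
\end{align*}
The sum over $\mu$ converges. The innermost sum tends to $0$ by (\ref{om}), because $8\delta^\eta<1$. This proves (ii).
\end{proof}

We turn to the coefficients $P_n$. Call $(\sigma_1,\sigma_2,\sigma_3,\tau_1,\dots,\tau_r)$ a {\em monotone tuple} of degree $k$ if the following conditions hold:
\begin{itemize}
\item its entries lie in $S_k$ and have product $1$;
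\item $\tau_b=(h'_b\ h_b)$ is a transposition with $h'_b<h_b$;
\item $h_1\leq\dots\leq h_r$.
\end{itemize}
A {\em marking} of the tuple is a set $I$ with $\{h_1,\dots,h_r\}\subset I\subset\{1,\dots,k\}$. Let $x^\sigma$ be the product of the $x_{ij}$ over all cycles of $\sigma_1,\sigma_2,\sigma_3$, where a $j$-cycle of $\sigma_i$ contributes $x_{ij}$.

\begin{lemma}\label{tuples}
One has
\begin{align}\label{F}
F(q,y;x):=\log Z(q,y;x)=\sum_{k\geq1}\frac{q^k}{k!}\sum y^{r+|I|}x^\sigma\;,
\end{align}
where the inner sum is over marked transitive monotone tuples of degree $k$. Consider the transitive monotone tuples with given $k$ and $r$ in which $\sigma_1,\sigma_2,\sigma_3$ have $v$ cycles in total. There are none unless $v\leq k+r+2$, and there are at most
\begin{align}\label{count}
k!\;C^{k+r}(k+r)^{k+r+2-v}
\end{align}
of them, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
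Let $J_h=\sum_{h'<h}(h'\,h)$ be the Jucys--Murphy elements. The product
\begin{align*}
\prod_{h=1}^k\Big(1+\sum_{b\geq0}y^{b+1}J_h^{\,b}\Big)
\end{align*}
is central and acts in the representation $\mu$ by the scalar $w_\mu(y)$, see \cite{J,GH}. By the Frobenius formula, $Z(q,y;x)$ is therefore the exponential generating function of all marked monotone tuples. Such a tuple is uniquely recovered from its restrictions to the orbits. The exponential formula now gives (\ref{F}).

A transitive tuple is the monodromy of a connected cover of the sphere, whose genus $g$ satisfies $2g=k+r+2-v$. Join the base point by a star to all branch points except that of $\sigma_3$, and lift the star to the cover. Over the branch point of each $\tau_b$, erase the pendant edges and merge the two remaining edges into one. The result is a map of genus $g$ with $2k+r$ edges. Its vertices are of three kinds: the cycles of $\sigma_1$, the cycles of $\sigma_2$, and the $k$ sheets.

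This map determines the tuple once the kinds of its vertices and the numbering of the sheets are given. Indeed, it shows $\sigma_1,\sigma_2$ and the transpositions. Those with different $h_b$ are ordered by monotonicity, and those with the same $h_b$ by the cyclic order at that sheet. So it suffices to show that there are at most $C^nn^{2g}$ rooted maps of genus $g$ with $n$ edges.

Choose a spanning tree of the map and a spanning tree of its dual that does not cross the first. Exactly $2g$ edges belong to neither. The edges crossed by the dual tree are disjoint chords in the unique face of the map formed by the other edges. That one-face map is a plane tree with $4g$ additional half-edges joined in pairs. The tree, the positions of the half-edges, the chords and the root can be chosen in $C^n$ ways. The pairing can be chosen in at most $(4g)^{2g}\leq(2n)^{2g}$ ways.
\end{proof}

\begin{lemma}\label{coef}
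There is an absolute constant $C_*\geq1$ with the following property. Let $M\leq A$ be positive integers. Let $a_{ij}$ be any nonnegative integers such that $a_{ij}\leq M$ for $j<p_i$ and $a_{ij}\leq A$ for all $j$. Then
\begin{align*}
|P_n|\leq M\,\big(C_*M^\eta A^{1-\eta}\big)^n\qquad(1\leq n\leq M)\;.
\end{align*}
\end{lemma}

\begin{proof}
We write $\log\Phi$ as a sum of connected terms and change all their signs to plus. After that, the logarithm can be bounded by means of its own exponential. The notation $\varphi\ll\varphi^+$ means that every coefficient of $\varphi$ is at most the corresponding coefficient of $\varphi^+$ in absolute value.

Introduce two more variables $\theta,\kappa$, and extend our functional by
\begin{align*}
\langle\theta^b\kappa^{b'}\varphi(x)\rangle=\delta_{bb'}\,b!\,\langle\varphi\rangle\;.
\end{align*}
Then $\langle e^{k\theta}\varphi(\kappa,x)\rangle=\langle\varphi(k,x)\rangle$. The cumulant generating function of the variables $\theta,\kappa,x_{ij}$ with respect to this functional is
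\begin{align*}
\Psi(\xi)=\xi_\theta\xi_\kappa+\sum_{i,j}a_{ij}\log(1+j\xi_{ij})\;.
\end{align*}
With $B_h$ the Bernoulli numbers ($B_1=-1/2$), put
\begin{align*}
G(q,y;x)&=F(q,y;x-1)-F(q,0;x)\;,\\
D(\kappa,t)&=\sum_{n\geq1}\frac{t^n}{n(n+1)}\sum_{h=0}^n\binom{n+1}hB_h\,\kappa^{n+1-h}\;.
\end{align*}
Then $e^{D(k,t)}=\prod_{0\le h<k}(1-ht)^{-1}$, and (\ref{Phi}) takes the form
\begin{align}\label{wick}
\Phi(t)=\Big\langle\exp\Big(G\Big(te^\theta,\frac t{1-\kappa t};x\Big)+D(\kappa,t)\Big)\Big\rangle\;.
\end{align}
The exponent is divisible by $t$, and the coefficient of each power of $t$ is a polynomial in $\kappa$ and $x$. Hence only finite sums occur at each order in $t$.

The logarithm of (\ref{wick}) is a sum of joint cumulants of the monomials in the exponent. By the Leonov--Shiryaev formula \cite{LeS}, a joint cumulant of monomials is a sum, over connected set partitions, of products of cumulants of the variables. Thus $P_n$ is a polynomial with nonnegative coefficients in the Taylor coefficients of $\Psi$ and of the exponent.

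By (\ref{F}), the coefficients of $F$ are nonnegative. Therefore
\begin{align*}
G\ll G^+:=F(q,y;x+1)-F(q,0;x)\;.
\end{align*}
Let $D^+$ be obtained from $D$ by replacing $B_h$ with $|B_h|$. Let $\Psi^+$ be obtained from $\Psi$ by replacing $\log(1+j\xi_{ij})$ with $-\log(1-j\xi_{ij})$. Define $\Phi^+=\exp\sum P_n^+t^n$ by (\ref{wick}), using $G^+,D^+,\Psi^+$. We conclude that $|P_n|\leq P_n^+$.

We now bound $\Phi^+$ up to order $t^M$. Only the terms containing $e^{k\theta}$ with $k\leq M$ contribute. In these terms $\kappa$ is replaced by $k\leq M$, and each $x_{ij}$ has an exponent $b\leq M$. The new functional sends $x_{ij}^b$ to $j^ba_{ij}(a_{ij}+1)\cdots(a_{ij}+b-1)$. This is at most $\bar x_{ij}^{\,b}$, where
\begin{align*}
\bar x_{ij}=2jM\quad(j<p_i)\;,\qquad\bar x_{ij}=2jA\quad(j\geq p_i)\;.
\end{align*}
Hence, up to order $t^M$,
\begin{align}\label{maj}
\Phi^+(t)\ll\exp\Big(G^+\Big(t,\frac t{1-Mt};\bar x\Big)+D^+(M,t)\Big)\;.
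\end{align}

Let $0<t\leq1/(10M)$, and keep only the terms of order at most $M$ in this exponent. Since $|B_h|\leq h!$, the contribution of $D^+$ is at most $M\sum_{n\geq1}(2Mt)^n\leq M/4$.

The contribution of $G^+$ is at most the sum over marked tuples with $k+r\leq M$, evaluated at $q=t$ and $y=2t$. The product of the lengths of the $v$ cycles of a tuple is at most $8^k$. At most $(1-\eta)k$ of these cycles are long. Therefore
\begin{align*}
(\bar x+1)^\sigma\leq3^v\,8^k\,M^v(A/M)^{(1-\eta)k}\;.
\end{align*}
In addition, every term of $G^+$ carries a factor at most $3k/M$. If $I\neq\emptyset$, this factor is $y^{|I|}\leq1/M$. If $I=\emptyset$, then $r=0$, the subtracted series $F(q,0;x)$ contributes, and
\begin{align*}
(\bar x+1)^\sigma-\bar x^\sigma\leq\frac vM\,(\bar x+1)^\sigma\;,\qquad v\leq3k\;.
\end{align*}
A tuple has at most $2^k$ markings. Also $(k+r)^{k+r+2-v}M^v\leq M^{k+r+2}$, because $v\leq k+r+2$ and $k+r\leq M$. By (\ref{count}), the contribution of $G^+$ is thus at most
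\begin{align*}
M\sum_{k\geq1,\;r\geq0}\big(C_1M^\eta A^{1-\eta}t\big)^k\,(C_1Mt)^r\;,
\end{align*}
with an absolute constant $C_1\geq1$. At $t_0=(10\,C_1M^\eta A^{1-\eta})^{-1}$ this is less than $M/2$.

By (\ref{maj}), the terms of $\Phi^+(t_0)$ of order at most $M$ add up to at most $e^M$. Let $b=\lfloor M/n\rfloor\geq M/(2n)$. All the $P_h^+$ are nonnegative, so the term of order $nb$ is at least $(P_n^+t_0^n)^b/b!$. Consequently
\begin{align*}
P_n^+t_0^n\leq(b!\,e^M)^{1/b}\leq Me^{2n}\;,
\end{align*}
and the lemma holds with $C_*=10e^2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{coef} with $M=A=n+\max a_{ij}$ gives
\begin{align}\label{deg}
|P_n|\leq C_*^n\,(n+\max a_{ij})^{n+1}
\end{align}
for all nonnegative integers $a_{ij}$. Hence $\deg P_n\leq n+1$.

Choose $\delta$ as in Lemma~\ref{row}, and so small that $C_*(2\delta)^\eta\leq1/12$. Let $c\leq\delta/2$ and $m\leq cd/\log d$. For $n\leq K$, Lemma~\ref{coef} with $M=m+n$ and $A=d$ gives
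\begin{align*}
\frac{|P_n|}{d^n}\leq b_n:=(m+n)\,C_*^n\Big(\frac{m+n}d\Big)^{\eta n}\leq\frac{m+n}{12^n}\;.
\end{align*}
So the function $\Pi(t)=\exp\sum_{n\leq K}P_nt^n$ satisfies
\begin{align*}
e^{-m-1}\leq|\Pi(t)|\leq e^{m+1}\qquad(|t|\leq2/d)\;.
\end{align*}
Both $\Pi$ and $R$ agree with $\Phi$ up to order $t^K$. By Lemma~\ref{row}(ii) and the Schwarz lemma,
\begin{align*}
|R(1/d)-\Pi(1/d)|\leq2^{-K-1}\big(d^{2m+1}+e^{m+1}\big)\;.
\end{align*}
We have $d^{2m}e^{2m}\leq e^{4cd}$. If $c$ is small in comparison with $\delta$ and $c_1$, Lemma~\ref{row}(i) now shows that for large $d$
\begin{align}\label{full}
\frac{z_\pi\N(\pi)}{2\,d!}=\Pi(1/d)\,e^{\varepsilon'}\;,\qquad|\varepsilon'|\leq e^{-cd}\;.
\end{align}

For $n<K$ one has $b_{n+1}/b_n\leq2e\,C_*(2\delta)^\eta<1/2$. The terms with $N\leq n\leq K$ therefore contribute at most $2b_N$ to $\log\Pi(1/d)$. This gives (\ref{err1}) with $C=(2C_*)^{1/\eta}$. The same argument with (\ref{deg}) in place of the bound $b_n$ gives (\ref{err2}). Finally, we may decrease $c$ so that $4cC\leq1$.
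\end{proof}

\section{Applications}

We start with the first two terms of the expansion. Write $u_i=a_{i1}$ and $v_i=a_{i2}$, and let $\sum_{\rm cyc}$ denote the sum over cyclic permutations of the index $i=1,2,3$. The diagrams with one and two cells give
\begin{align*}
G={}&q\Big((1+y)\prod_i(x_{i1}-1)-\prod_ix_{i1}\Big)\\
&+\frac{q^2}2\sum_{\rm cyc}\Big((x_{11}-1)^2(x_{22}-1)(x_{32}-1)-x_{11}^2x_{22}x_{32}\Big)+O(q^2y,\,q^3)\;.
\end{align*}
Substituting this into (\ref{Phi}), we find
\begin{align*}
P_1={}&-(u_1u_2+u_2u_3+u_3u_1)+u_1+u_2+u_3-1\;,\\
P_2={}&\prod_i(u_i-1)+\frac12\sum_{\rm cyc}\Big(u_2u_3-u_1(u_2+u_3-1)^2\\
&\qquad+(u_1^2-3u_1+1)(1-2v_2-2v_3)+4(1-2u_1)v_2v_3\Big)\;.
\end{align*}
Two exact results from \cite{Bo} provide a check. For three cycles of odd length $d$, the ratio $z_\pi\N(\pi)/(2\,d!)$ equals $d/(d+1)$, and indeed $P_1=-1$ and $P_2=1/2$. For $\alpha^1=(d-1,1)$ and $\alpha^2=(d)$ the ratio equals $1$ whatever $\alpha^3$ is, and indeed $P_1=P_2=0$.

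\begin{cor}\label{typical}
If $\ell(\pi)=o(d^{2/3})$, then
\begin{align}\label{typ}
\N(\pi)\sim\frac{2\,d!}{z_\pi}\,\exp\Big(-\frac{u_1u_2+u_2u_3+u_3u_1}d\Big)\;.
\end{align}
In particular, {\rm(\ref{typ})} holds for all but a vanishing proportion of the passports of degree $d$. If $\ell(\pi)=o(d^{3/4})$, then {\rm(\ref{typ})} holds after $P_2/d^2$ is added to the exponent.
\end{cor}

\begin{proof}
Take $p_1=p_2=p_3=4$ and apply (\ref{err2}) with $N=2$ or $N=3$. Almost all partitions of $d$ have $O(\sqrt d\log d)$ parts \cite{EL}. At least half of all triples of partitions are passports, since there are at least as many even classes in $S_d$ as odd ones.
\end{proof}

After the passport, the next Galois invariant of a dessin is its monodromy group. The following corollary says that this invariant almost never distinguishes dessins with the passports considered here. It also removes the weights $1/|{\rm Aut}(D)|$ from Theorem~\ref{main}. For classes arising from Fuchsian groups, results of this type are due to Liebeck and Shalev \cite{LiS}.

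\begin{cor}\label{mon}
There is $c'>0$ such that the following holds for all large $d$ and all passports with $m\leq c'd/\log d$. The number of dessins with passport $\pi$ whose monodromy group does not contain $A_d$ is at most $e^{-c'd}\N(\pi)$. Hence the number of all dessins with passport $\pi$ is $\N(\pi)(1+O(e^{-c'd}))$.
\end{cor}

\begin{proof}
We have $z_\pi\leq d^{\ell(\pi)}$ and $\ell(\pi)\leq m+(1-\eta)d$. So (\ref{full}) gives
\begin{align}\label{low}
\N(\pi)\geq e^{-m-1}\,\frac{d!}{z_\pi}\geq e^{-2d}d^{2g-2}\;,\qquad g\geq\eta d/3\;.
\end{align}
A primitive subgroup of $S_d$ that does not contain $A_d$ has order at most $4^d$ \cite{PS}. There are at most $d^{O(\log d)}$ conjugacy classes of primitive subgroups \cite{PyS}. These groups account for $e^{O(d)}$ dessins, which is negligible by (\ref{low}).

An imprimitive dessin is a cover of degree $b\geq2$ of a dessin $\bar D$ of degree $n=d/b\geq2$. Let $b_0$ be a large constant, to be chosen below. The genus $\bar g$ of $\bar D$ satisfies $2\bar g\leq g+1$. By (\ref{count}) with $r=0$, there are at most $e^{O(d)}d^{g+1}$ choices for $\bar D$, and each has at most $b!^{2n}$ covers of degree $b$. So the case $b\leq b_0$ is negligible as well.

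Let $b>b_0$, and fix $\bar D=(\bar\sigma_1,\bar\sigma_2,\bar\sigma_3)$ in one of at most $n!^2$ ways. For each cycle $\gamma$ of each $\bar\sigma_i$, let $\beta_\gamma\vdash b$ be the ramification profile over the corresponding point. A part $j$ of $\beta_\gamma$ gives the part $j|\gamma|$ of $\alpha^i$. The curve of $\bar D$ with these points removed has Euler characteristic $-n$. By the Frobenius formula, the weighted number of its covers with these profiles, connected or not, is
\begin{align*}
\sum_{\lambda\vdash b}H_\lambda^{\,n}\prod_\gamma\frac{\chi^\lambda(\beta_\gamma)}{z_{\beta_\gamma}}\;.
\end{align*}
Apply (\ref{char}) to $\beta_\gamma$ with $p=\lceil p_i/|\gamma|\rceil$. The exponent of $f^\lambda$ is then at most $|\gamma|(1/p_i+\eta/6)$, so that $\prod_\gamma|\chi^\lambda(\beta_\gamma)|\leq C^{3n}d^m(f^\lambda)^n$.

For fixed $i$, the sum of $\prod_\gamma z_{\beta_\gamma}^{-1}$ over the profiles that produce $\alpha^i$ is at most $n^{\ell(\alpha^i)}/z_{\alpha^i}$, where $\ell(\alpha^i)$ is the number of parts. Indeed, after multiplication by $z_{\alpha^i}$ this sum counts assignments of the distinguishable parts of $\alpha^i$ to cycles $\gamma$, each part having weight $|\gamma|$, and $\sum_\gamma|\gamma|=n$.

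A connected cover has at most $b$ automorphisms, and $b!^n\leq(e\sqrt b)^nn^{-d}d!$. The number of dessins with this value of $b$ is therefore at most
\begin{align*}
\frac{d!}{z_\pi}\;d^{2m+1}e^{3\sqrt d}\,\big(eC^3\sqrt b\,\big)^{d/b}\,n^{(2/b-\eta)d}\;.
\end{align*}
If $b_0$ is large enough, the product of the last two factors is at most $2^{-\eta d/4}$. Summing over $b$ and using (\ref{low}) proves the first assertion for small $c'$. The second follows because a dessin whose monodromy group contains $A_d$ has no nontrivial automorphisms.
\end{proof}

Formula (\ref{frob}) involves all partitions of $d$, and their number grows exponentially in $\sqrt d$. Theorem~\ref{main} leads to a much faster computation.

\begin{cor}
For the passports of Theorem~{\rm\ref{main}}, the number $\N(\pi)$ can be computed with relative error $O(d^{-\log d})$ by a deterministic algorithm that runs in time polynomial in $d$.
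\end{cor}

\begin{proof}
Take $N=\lceil2\log^2d\rceil$. For large $d$, (\ref{err1}) gives $|\varepsilon|\leq de^{-N}+e^{-cd}$. The values $P_1,\dots,P_{N-1}$ are found from (\ref{E}) and (\ref{Phi}), using only $E_k$ with $k<N$, expanded to order $N$ in $y$. These polynomials have $e^{O(\sqrt N)}=d^{O(1)}$ terms, with coefficients of $N^{O(1)}$ bits. The characters they require are computed by the Murnaghan--Nakayama rule in time $e^{O(\sqrt N)}$.
\end{proof}

\begin{rem}
Some restriction on the short parts is necessary. For instance, $\N(\pi)=0$ if $\alpha^1$ and $\alpha^2$ consist of twos and $\alpha^3$ has two unequal parts. We do not know whether the bound $cd/\log d$ can be replaced by $cd$. Lemma~\ref{coef} remains effective in that range, and the only obstruction in our proof is the factor $d^{2m}$ in Lemma~\ref{prod}. Passports of small genus are outside the scope of the method.
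\end{rem}

\end{document}
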